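\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\Kst}{\texorpdfstring{$K_{s,t}$}{K(s,t)}}

\title{Counting \(K_{s,t}\)-free graphs below F\"uredi's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"uredi proved in 1996 that a \(K_{s,t}\)-free graph on \(n\) vertices
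has at most \((\frac12(t-s+1)^{1/s}+o(1))n^{2-1/s}\) edges, and Yang
recently showed that the same expression bounds the binary logarithm of
the number of such graphs. We lower the constant in both results whenever
\(s\ge4\) and \(t\ge s+2\). The quantity \(t-s+1\) is replaced by the
threshold \(\lambda_{s,t}\) of a linear program of Delsarte type. For
\(s\ge4\) it is at most \(t-s+3-\sqrt{t-s+3}\), and for fixed \(s\) and
large \(t\) it equals \(t-(h+o(1))\sqrt t\), where \(h\) is the largest
zero of the Hermite polynomial of degree \(\lfloor s/2\rfloor\). In
particular, F\"uredi's bound is not asymptotically sharp in this range.
We also improve Nikiforov's bounds for the Zarankiewicz problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two basic quantities attached to a graph \(H\) are the largest number
\(\ex(n,H)\) of edges in an \(H\)-free graph on \([n]\), and the number of
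\(H\)-free graphs on \([n]\). The second is at least \(2^{\ex(n,H)}\), so
an upper bound for the counting problem is also one for the extremal
problem. When \(H\) is not bipartite, a theorem of Erd\H{o}s, Frankl and
R\"odl~\cite{efr} says that the count is \(2^{(1+o(1))\ex(n,H)}\). For
bipartite \(H\), the main tool is the container method of Balogh, Morris
and Samotij~\cite{bms} and Saxton and Thomason~\cite{st}, which turns
sufficiently robust extremal arguments into counting results.

Until recently this passage cost a constant factor in the exponent.
Yang~\cite{yangc4,yang} removed the loss for complete bipartite graphs, by
postponing the use of heavily overlapping copies until the containers have
been built. His constant is the one in F\"uredi's bound~\cite{furedi} on
\(\ex(n,K_{s,t})\). Any further progress on the count therefore requires a
better extremal bound, together with a proof of it that works inside a
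container.

In this paper we supply both. The extremal input comes from coding theory.
Fix \(s-2\) vertices of a \(K_{s,t}\)-free graph. The other vertices cut
out subsets of their common neighbourhood, and any two of these subsets
share fewer than \(t\) points. F\"uredi's constant is what Johnson's
bounds~\cite{johnson} give for such a set system. We use the inequalities
of Delsarte~\cite{delsarte} instead, and we show that they remain
available in a container.

Section~\ref{sec:sets} proves the required statement about set systems and
estimates the resulting constant (Theorem~\ref{thm:constant}).
Section~\ref{sec:kst} proves the counting result (Theorem~\ref{thm:kst}),
and Section~\ref{sec:zar} treats the Zarankiewicz problem
(Theorem~\ref{thm:zar}). A reader interested only in the extremal bound
can skip Section~\ref{sec:kst}. Section~\ref{sec:further} describes what
remains open.

We write \(\log\) for the binary logarithm and
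\((x)_i=x(x-1)\cdots(x-i+1)\).

\subsection{\Kst-free graphs}

Let \(2\le s\le t\), and let \(F_{s,t}(n)\) denote the number of
\(K_{s,t}\)-free graphs on \([n]\). Sharpening the theorem of K\H{o}v\'ari,
S\'os and Tur\'an~\cite{kst54}, F\"uredi~\cite{furedi} showed that
\begin{equation}\label{eq:furedi}
  \ex(n,K_{s,t})\le\bigl(\tfrac12(t-s+1)^{1/s}+o(1)\bigr)n^{2-1/s}.
\end{equation}
Equality holds for \(s=2\)~\cite{furedilower} and for
\(s=t=3\)~\cite{brown}, and norm graphs~\cite{krs,ars} show that the order
of magnitude is correct for \(t>(s-1)!\). Nikiforov~\cite{nikiforov}
improved the lower-order terms. To our knowledge, the leading constant
in~\eqref{eq:furedi} has not previously been improved for any pair
\((s,t)\).

The bound \(\log F_{s,t}(n)=O(n^{2-1/s})\) is due to Kleitman and
Winston~\cite{kw} for \(s=t=2\) and to Balogh and Samotij~\cite{bs} in
general; Morris and Saxton~\cite{ms} gave a proof by containers.
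Yang~\cite[Theorem~1.1]{yang} proved that the right-hand side
of~\eqref{eq:furedi} is also an upper bound for \(\log F_{s,t}(n)\).

To motivate our constant, consider a random graph with about
\(\frac12\mu^{1/s}n^{2-1/s}\) edges. The number of common neighbours of
\(s\) given vertices is then asymptotically Poisson with mean \(\mu\). The
monic orthogonal polynomials of this distribution are the Charlier
polynomials
\[
  Q_j(x;\mu)=\sum_{i=0}^j\binom ji(-\mu)^{j-i}(x)_i .
\]

\begin{definition}\label{def:feasible}
A number \(\mu\ge0\) is \emph{\((s,t)\)-feasible} if some random variable
\(X\) with values in \(\{0,1,\dots,t-1\}\) satisfies
\[
  \E\,Q_j(X;\mu)\ge0\qquad\text{for }1\le j\le s-1.
\]
We let \(\lambda_{s,t}\) be the largest \((s,t)\)-feasible number.
\end{definition}

For a given \(\mu\), feasibility is a linear program in \(t\) variables.
The maximum exists by compactness, since \(0\) is feasible and the case
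\(j=1\) gives \(\mu\le t-1\). Our main result is the following.

\begin{theorem}\label{thm:kst}
Let \(3\le s\le t\) be fixed. As \(n\to\infty\),
\[
  \ex(n,K_{s,t})\le\log F_{s,t}(n)
  \le\bigl(\tfrac12\lambda_{s,t}^{1/s}+o(1)\bigr)n^{2-1/s}.
\]
\end{theorem}

The next theorem compares \(\lambda_{s,t}\) with \(t-s+1\). We write
\(L_k^{(\alpha)}\) for the Laguerre polynomials, and \(h_k\) for the
largest zero of the Hermite polynomial of degree \(k\) for the standard
normal distribution. Thus \(h_1=0\), \(h_2=1\), \(h_3=\sqrt3\), and
\(h_k\sim2\sqrt k\).

\begin{theorem}\label{thm:constant}
Let \(2\le s\le t\).
\begin{enumerate}
\item[(a)] For every integer \(1\le k\le s/2\), the number
\(\lambda_{s,t}\) is at most the smallest zero of \(L_k^{(t-s+k-1)}\). In
particular, \(\lambda_{s,t}\le t-s+1\), and
\[
  \lambda_{s,t}\le t-s+3-\sqrt{t-s+3}\qquad\text{if }s\ge4.
\]
\item[(b)] We have \(\lambda_{s,t}<t-s+1\) if and only if \(s\ge4\) and
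\(t\ge s+2\).
\item[(c)] If \(s\) is fixed and \(t\to\infty\), then
\(\lambda_{s,t}=t-(h_{\lfloor s/2\rfloor}+o(1))\sqrt t\).
\item[(d)] If \(t\le2s\) and \(t-s\to\infty\), then
\(\lambda_{s,t}\le(\frac12+o(1))(t-s)\).
\end{enumerate}
\end{theorem}

So Theorem~\ref{thm:kst} contains Yang's bound for every \(s\ge3\), and it
has the following consequence.

\begin{corollary}\label{cor:notsharp}
If \(s\ge4\) and \(t\ge s+2\), then neither F\"uredi's bound on
\(\ex(n,K_{s,t})\) nor Yang's bound on \(\log F_{s,t}(n)\) is
asymptotically sharp.
\end{corollary}

The corollary covers every pair with \(s\ge4\) to which the norm graphs
apply. For the first of them, \(K_{4,7}\), the coefficient of \(n^{7/4}\)
drops from \(0.707\ldots\) to less than \(0.685\); see the end of
Section~\ref{sec:constant}.

\subsection{The Zarankiewicz problem}

Let \(z(m,n;s,t)\) be the maximum number of edges in a bipartite graph
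with \(m\) \emph{rows} and \(n\) \emph{columns} in which any \(s\) rows
have at most \(t-1\) common neighbours. Nikiforov~\cite{nikiforov} proved
that, for \(s\ge2\) and \(2\le r\le t\),
\begin{equation}\label{eq:nikiforov}
  z(m,n;s,t)\le(t-r+1)^{1/s}mn^{1-1/s}+(s-1)n^{1+(r-2)/s}+(r-2)m.
\end{equation}
The case \(r=2\) is the K\H{o}v\'ari--S\'os--Tur\'an bound, and \(r=s\)
gives F\"uredi's constant. Davies, Gill and Horsley~\cite{dgh} used a
different linear program to improve the bounds for many small parameters.

The first term of~\eqref{eq:nikiforov} dominates when \(m\) is much larger
than \(n^{(r-1)/s}\). In this whole range we can replace \(t-r+1\) by
\(\lambda_{r,t}\), which is smaller if \(4\le r\le t-2\).

\begin{theorem}\label{thm:zar}
Fix \(s\ge2\) and \(2\le r\le t\). If \(n\to\infty\) and
\(m/n^{(r-1)/s}\to\infty\), then
\[
  z(m,n;s,t)\le\bigl(\lambda_{r,t}^{1/s}+o(1)\bigr)mn^{1-1/s}.
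\]
In particular,
\(z(n,n;s,t)\le(\lambda_{s,t}^{1/s}+o(1))n^{2-1/s}\) for \(2\le s\le t\).
\end{theorem}

\subsection{Outline of the proofs}

Let \(q=n^{1/s}\). In a graph with all degrees of order \(n/q\), a typical
set of \(s-2\) vertices has about \(q^2\) common neighbours, and the other
vertices cut out about \(q^s\) subsets of size about \(q\) from them. Let
\(X\) be the size of the intersection of two of these subsets, chosen at
random. Up to a small error, \(Q_j(X;\mu)\) is a positive semidefinite
kernel. The diagonal contributes about \(q^{j-s}\) to its mean, which is
negligible exactly when \(j\le s-1\). This leads to
Definition~\ref{def:feasible} and Theorem~\ref{thm:zar}.

For the count, it is not enough to know that most \(s\)-sets in a container
have fewer than \(t\) common neighbours, because rare large values of \(X\)
may dominate \(\E Q_j(X;\mu)\). We use the covering form of the container
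lemma of Campos and Samotij~\cite{cs}. It provides a graph of
\emph{conflicts} between the edges of the container, which we may take to
have bounded degree, such that every copy of \(K_{s,t}\) contains a
conflict. If we count only those common neighbours that are reached
without a conflict, then \emph{every} \(s\)-set has boundedly many. This
controls the tail of \(X\).

The conflicts that still matter come from \emph{partners}, that is, pairs
of vertices with large codegree. Here we follow Yang~\cite{yangc4,yang}:
the use of partners, the partition of each neighbourhood into large and
small parts, and the weight \(|P|^{1-1/s}\) of a small part \(P\) are his.
We bound the total weight by choosing one vertex from each small part and
applying the Delsarte inequalities. Since this is done in the container as
a whole, Shearer's inequality is needed only for the stars at the
vertices, and the projections to \((s-2)\)-sets in~\cite{yang} are avoided.

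\section{Set systems with bounded intersections}\label{sec:sets}

\subsection{Charlier polynomials}

The polynomials \(Q_j\) have the generating function
\begin{equation}\label{eq:gf}
  G(z)=\sum_{j\ge0}Q_j(x;\mu)\frac{z^j}{j!}=(1+z)^xe^{-\mu z}.
\end{equation}
We abbreviate \(Q_j(x;\mu)\) to \(Q_j\) or \(Q_j(x)\) when \(\mu\) is
fixed. Comparing coefficients in \(e^{az}G(z)\), in \(G'(z)\) and in
\((1+z)G'(z)\) gives
\begin{align}
  Q_j(x;\mu-a)&=\sum_{i=0}^j\binom jia^{j-i}Q_i(x;\mu),\label{eq:shift}\\
  xQ_j(x-1)&=Q_{j+1}(x)+\mu Q_j(x),\label{eq:bias}\\
  xQ_j(x)&=Q_{j+1}(x)+(\mu+j)Q_j(x)+j\mu Q_{j-1}(x).\label{eq:recurrence}
\end{align}
By~\eqref{eq:shift}, every number in \([0,\lambda_{s,t}]\) is
\((s,t)\)-feasible. Moreover, \(G(z)G(w)=e^{\mu zw}G(z+w+zw)\). Hence, for
\(\mu\ge0\),
\begin{equation}\label{eq:product}
  Q_iQ_j\text{ is a nonnegative linear combination of }Q_0,\dots,Q_{i+j}.
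\end{equation}

\subsection{The intersection lemma}

The following lemma is the main tool of the paper. It is a limiting form
of Delsarte's inequalities for constant-weight codes~\cite{delsarte}, with
no assumption of regularity on the sets or on the points.

\begin{lemma}\label{lem:intersection}
For all \(2\le s\le t\) and \(\varepsilon>0\) there is \(\delta>0\) with
the following property. Let \(B\) and \(B'\) be independent, identically
distributed random subsets of a finite set \(Y\), and let
\(X=|B\cap B'|\). If
\[
  \max_{y\in Y}\Prob(y\in B)\le\delta
  \qquad\text{and}\qquad
  \E\bigl[X^{s-1}\one_{X\ge t}\bigr]\le\delta,
\]
then \(\E X\le\lambda_{s,t}+\varepsilon\).
\end{lemma}

\begin{proof}
Suppose that there is a sequence of counterexamples with \(\delta\to0\).
We show that \(\mu=\lambda_{s,t}+\varepsilon/2\) is feasible, which is a
contradiction. Implied constants depend only on \(s\), \(t\) and
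\(\varepsilon\).

Let \(\pi_y=\Prob(y\in B)\) and \(\nu=\E X=\sum_y\pi_y^2\), so that
\(\nu>\mu+\varepsilon/2\). Put \(w_y=\sqrt{\mu/\nu}\,\pi_y\) and
\(w(S)=\sum_{y\in S}w_y\). Then
\[
  0\le w_y\le\delta,\qquad\sum_yw_y^2=\mu,\qquad
  w(B)=\sqrt{\mu/\nu}\;\E[X\mid B].
\]
We first pass to sets whose weight is almost exactly \(\mu\). Let
\(\mathcal E\) be the event that \(w(B)\ge\mu\). Outside \(\mathcal E\) we
have \(\E[X\mid B]<\sqrt{\mu\nu}\), and we always have
\(\E[X\mid B]\le t-1+\E[X\one_{X\ge t}\mid B]\). Therefore
\[
  \nu\le\sqrt{\mu\nu}+(t-1)\Prob(\mathcal E)+\delta.
\]
As \(\nu-\sqrt{\mu\nu}\ge(\nu-\mu)/2\ge\varepsilon/4\), it follows that
\(\Prob(\mathcal E)\ge\varepsilon/(4t)\) once \(\delta\) is small.

Sample \(B\) conditionally on \(\mathcal E\), and let \(S\) be a minimal
subset of \(B\) with \(w(S)\ge\mu\), chosen by a fixed rule. Then
\(\mu\le w(S)\le\mu+\delta\). Let \(S'\) be an independent copy of \(S\),
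and let \(Z=|S\cap S'|\). Since shrinking the sets cannot enlarge their
intersection,
\begin{equation}\label{eq:tail}
  \E\bigl[Z^{s-1}\one_{Z\ge t}\bigr]\le\delta/\Prob(\mathcal E)^2=O(\delta).
\end{equation}
Along a subsequence, \(Z\) therefore converges in distribution to a random
variable \(Z_\infty\) with values in \(\{0,\dots,t-1\}\).

Define \(\alpha_y=(\one_{y\in S}-w_y)(\one_{y\in S'}-w_y)\). For
\(1\le j\le s-1\), let \(e_j\) be the \(j\)th elementary symmetric function
of the numbers \(\alpha_y\), and let \(p_j=\sum_y\alpha_y^j\). By the
independence of \(S\) and \(S'\),
\begin{equation}\label{eq:psd}
  \E\,e_j=\sum_{J\subseteq Y,\ |J|=j}
  \Bigl(\E\prod_{y\in J}(\one_{y\in S}-w_y)\Bigr)^2\ge0.
\end{equation}
Expanding \(\alpha_y\), we find that
\[
  p_1=Z-w(S)-w(S')+\mu=Z-\mu+O(\delta)
  \qquad\text{and}\qquad
  \sum_y|\alpha_y|\le Z+3\mu+2\delta.
\]

Suppose that \(Z<t\). We have \(\alpha_y=1+O(\delta)\) for the \(Z\) points
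of \(S\cap S'\). At the other points \(|\alpha_y|\le\delta\), and these
absolute values have bounded sum. So \(p_j=Z+O(\delta)\) for
\(2\le j\le s-1\). By Newton's identities, \(e_j\) is a fixed polynomial in
\(p_1,\dots,p_j\), namely the coefficient of \(z^j\) in
\(\exp\bigl(\sum_{i\ge1}(-1)^{i-1}p_iz^i/i\bigr)\). If we substitute
\(Z-\mu\) for \(p_1\) and \(Z\) for the other \(p_i\), this series becomes
\((1+z)^Ze^{-\mu z}\). By~\eqref{eq:gf},
\[
  j!\,e_j=Q_j(Z;\mu)+O(\delta)\qquad\text{when }Z<t.
\]
When \(Z\ge t\), we use
\(j!\,|e_j|\le(\sum_y|\alpha_y|)^j=O(Z^{s-1})\). Together
with~\eqref{eq:tail} and~\eqref{eq:psd}, this gives
\(\E[Q_j(Z;\mu)\one_{Z<t}]\ge-O(\delta)\). In the limit,
\(\E Q_j(Z_\infty;\mu)\ge0\) for \(1\le j\le s-1\), so \(\mu\) is feasible.
\end{proof}

\subsection{Bounds on the constant}\label{sec:constant}

Let \(H_k\) be the symmetric tridiagonal matrix with rows and columns
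indexed by \(0,\dots,k-1\), with zero diagonal, and with entries
\(\sqrt j\) in positions \((j-1,j)\) and \((j,j-1)\). It is the Jacobi
matrix of order \(k\) of the standard normal distribution, so its largest
eigenvalue is \(h_k\). For \(\mu>0\), let
\[
  J_k(\mu)=\mu I+\operatorname{diag}(0,1,\dots,k-1)+\sqrt\mu\,H_k.
\]
By~\eqref{eq:recurrence}, the characteristic polynomial of \(J_k(\mu)\) is
\(Q_k(x;\mu)\). We write \(\xi_k(\mu)\) for its largest zero.

The next proof combines Johnson's shortening argument with the polynomial
of McEliece, Rodemich, Rumsey and Welch~\cite{mrrw}. We describe this
polynomial through an eigenvector, as do Barg and Nogin~\cite{bn}; see also
Levenshtein~\cite{lev}.

\begin{lemma}\label{lem:zero}
If \(\mu>0\) is \((s,t)\)-feasible and \(1\le k\le s/2\), then
\(\xi_k(\mu)\le t-s+2k-1\).
\end{lemma}

\begin{proof}
Let \(X\) be as in Definition~\ref{def:feasible}, and note that
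\(\E X\ge\mu>0\). Define \(X^*\) by
\(\Prob(X^*=i-1)=i\,\Prob(X=i)/\E X\). By~\eqref{eq:bias},
\[
  \E Q_j(X^*)=\frac{\E Q_{j+1}(X)+\mu\,\E Q_j(X)}{\E X}\ge0
  \qquad(1\le j\le s-2).
\]
So \(\mu\) is \((s-1,t-1)\)-feasible if \(s\ge3\). Repeating this step, we
may assume that \(s=2k\), and we must show that \(\xi=\xi_k(\mu)\) is at
most \(t-1\).

By the Perron--Frobenius theorem, \(J_k(\mu)\) has an eigenvector
\((v_0,\dots,v_{k-1})\) with positive entries and eigenvalue \(\xi\). Put
\(\widehat Q_j=Q_j/\sqrt{j!\,\mu^j}\) and
\(g=\sum_{j<k}v_j\widehat Q_j\). The recurrence~\eqref{eq:recurrence} gives
\[
  (x-\xi)g(x)=\sqrt{k\mu}\,v_{k-1}\widehat Q_k(x).
\]
By~\eqref{eq:product}, both \((x-\xi)g^2\) and \(g^2\) are nonnegative
combinations of \(Q_0,\dots,Q_{2k-1}\), and the coefficient of \(Q_0=1\) in
\(g^2\) is at least \(v_0^2\). Hence \(\E[(X-\xi)g(X)^2]\ge0\) and
\(\E[g(X)^2]>0\). This is impossible if \(X<\xi\) always, so
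\(\xi\le t-1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
(a) Let \(N=t-s+2k-1\). By Lemma~\ref{lem:zero}, \(Q_k(N;\mu)\ge0\) for all
\(0<\mu\le\lambda_{s,t}\). The explicit formula for the Laguerre
polynomials shows that \(Q_k(N;\mu)=k!\,L_k^{(N-k)}(\mu)\). Since
\(N-k\ge0\), this polynomial in \(\mu\) is positive at \(0\) and has \(k\)
simple positive zeros~\cite{szego}. It changes sign at the smallest of
them, which proves the bound. The special cases follow from
\(Q_1(N;\mu)=N-\mu\) and \(Q_2(N;\mu)=(N-\mu)^2-N\).

\medskip\noindent
(b) If \(s\ge4\) and \(t\ge s+2\), then \(\sqrt{t-s+3}>2\), and the strict
inequality follows from~(a). In the other cases we put \(\mu=t-s+1\) and
find \(X\) in \(\{0,\dots,t-1\}\) with \(\E(X)_j=\mu^j\) for \(j\le s-1\).
Then \(\E Q_j(X;\mu)=0\) for \(1\le j\le s-1\), so \(\mu\) is feasible.

For \(s=2\), take \(X=t-1\). For \(s=3\), let \(X=t-1\) with probability
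\((t-2)/(t-1)\), and \(X=0\) otherwise. For \(t=s\), take the number of
fixed points of a uniformly random permutation of \(s-1\) elements. For
\(t=s+1\), define \(X\) by
\[
  \E\,x^X=\sum_{j=0}^{s-1}\frac{2^j(x-1)^j}{j!}+\frac{2^{s-1}(x-1)^s}{s!}.
\]
The factorial moments are as required, and it remains to check that the
coefficients are nonnegative. The coefficient of \(x^i\) is
\(2^{i-1}(\sigma_{s-i-1}+\sigma_{s-i})/i!\), where
\(\sigma_\ell=\sum_{j=0}^\ell(-2)^j/j!\). The numbers
\(\sigma_{-1},\dots,\sigma_4\) are \(0,1,-1,1,-\frac13,\frac13\), and
\(\sigma_\ell\ge\sigma_5=\frac1{15}\) for \(\ell\ge4\). So any two
consecutive terms have a nonnegative sum.

\medskip\noindent
(c) Let \(k=\lfloor s/2\rfloor\). The definition of \(J_k(\mu)\) gives
\(\xi_k(\mu)\ge\mu+h_k\sqrt\mu\). By Lemma~\ref{lem:zero},
\(\lambda_{s,t}+h_k\sqrt{\lambda_{s,t}}\le t-1\), and so
\(\lambda_{s,t}\le t-h_k\sqrt t+O(1)\).

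For the lower bound, fix \(h>h_k\). Obtain \(H'\) from \(H_{k+1}\) by
changing the last diagonal entry to \(-c\). The largest eigenvalue of
\(H'\) is at most \(h_k+k/c\), which is less than \(h\) for large \(c\).
Let \(W\) be distributed according to the spectral measure of \(H'\) at
the coordinate \(0\), so that \(\E W^j=(H'^j)_{00}\). As \(H'\) is
tridiagonal with positive entries next to the diagonal, \(W\) takes
\(k+1\) values, and these lie in an open interval \((-a,h)\). For
\(j\le2k\), the entry \((H'^j)_{00}\) does not involve \(c\), so the first
\(2k\) moments of \(W\) are those of a standard normal variable.

This moment vector is an interior point of the convex hull of
\(\{(x,x^2,\dots,x^{2k}):-a\le x\le h\}\). Otherwise some nonzero
polynomial \(f\) of degree at most \(2k\) would be nonnegative on
\([-a,h]\) and satisfy \(\E f(W)=0\), and it would then have \(k+1\) double
zeros. The vector is thus interior to the convex hull of finitely many
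points of this curve, and this persists under small perturbations of the
points and of the vector.

Now let \(\Pi\) be Poisson with mean \(\mu\). As \(\mu\to\infty\), the
moments of \((\Pi-\mu)/\sqrt\mu\) tend to the normal ones, and the spacing
of the grid \((\mathbb Z-\mu)/\sqrt\mu\) tends to zero. For large \(\mu\)
there is therefore an integer-valued random variable in
\([\mu-a\sqrt\mu,\,\mu+h\sqrt\mu]\) with the same first \(2k\ge s-1\)
moments as \(\Pi\). So every large \(\mu\) with \(\mu+h\sqrt\mu\le t-1\) is
feasible, and \(\lambda_{s,t}\ge t-h\sqrt t-O(1)\).

\medskip\noindent
(d) Let \(k=\lfloor(t-s)/2\rfloor\le s/2\), \(\ell=\lceil\sqrt k\rceil\)
and \(\mu=\lambda_{s,t}\). The Rayleigh quotient of \(J_k(\mu)\) at the
indicator vector of the last \(\ell\) coordinates, together with
Lemma~\ref{lem:zero}, gives
\[
  \Bigl(1-\frac1\ell\Bigr)\bigl(\sqrt\mu+\sqrt{k-\ell}\bigr)^2
  \le\xi_k(\mu)\le t-s+2k-1\le4k.
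\]
Hence \(\mu\le(1+o(1))k\).
\end{proof}

Part (a) does not use that \(X\) is an integer, and one can sometimes gain
a little by doing so. For \((s,t)=(4,7)\), it gives
\(\lambda_{4,7}\le6-\sqrt6=3.550\ldots\). The polynomial
\(f(x)=(x-2)(x-3)(x-6)\) is nonpositive on \(\{0,\dots,6\}\), and
\(f=\sum_{j=0}^3\phi^{(j)}(\mu)Q_j/j!\) with
\(\phi(\mu)=\mu^3-8\mu^2+26\mu-36\). All four coefficients are positive at
\(\mu=3.52\). Thus \(\lambda_{4,7}<3.52\) and
\(\frac12\lambda_{4,7}^{1/4}<0.685\).

\section{\Kst-free graphs}\label{sec:kst}

We now prove Theorem~\ref{thm:kst}. Fix \(3\le s\le t\), and put
\[
  \lambda=\lambda_{s,t},\qquad q=n^{1/s},\qquad d=n^{1-1/s}=q^{s-1}.
\]
Then \(nd=n^{2-1/s}\) and \(nd^s=n^s\). All graphs in this section have
vertex set \([n]\) and are identified with their edge sets, unless we say
otherwise. We write \(\cI(G)\) for the family of \(K_{s,t}\)-free subgraphs
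of \(G\). To record small sets of edges, we use the estimate
\begin{equation}\label{eq:binomial}
  \sum_{j\le\varepsilon N}\binom Nj\le(e/\varepsilon)^{\varepsilon N}
  \qquad(0<\varepsilon\le1).
\end{equation}

Section~\ref{sec:reduction} reduces the theorem to a bound for one
container (Proposition~\ref{prop:container}). Section~\ref{sec:clean}
studies common neighbourhoods in this container. Section~\ref{sec:parts}
bounds the number of its \(K_{s,t}\)-free subgraphs in terms of a weight
\(\Phi\), and Section~\ref{sec:weights} estimates \(\Phi\) by means of
Lemma~\ref{lem:intersection}.

\subsection{Reduction to graphs with few conflicts}\label{sec:reduction}

We need two container theorems. The first is a theorem of Morris and
Saxton~\cite{ms} with its parameter held fixed; the full statement is also
reproduced in~\cite[Theorem~3.2]{yang}.

\begin{theorem}[Morris and Saxton]\label{thm:ms}
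For every \(\eta>0\) there is \(k>0\) such that, for large \(n\), some
family of at most \(2^{\eta nd}\) graphs, each with at most \(knd\) edges,
contains a supergraph of every \(K_{s,t}\)-free graph on \([n]\).
\end{theorem}

\begin{theorem}[{Campos and Samotij~\cite[Theorem~A]{cs}}]\label{thm:cs}
Let \(\mathcal H\) be an \(r\)-uniform hypergraph on a finite set \(V\),
and let \(0<p\le1/(8r^2)\). There are a family \(\mathcal S\) of subsets of
\(V\), each of size at most \(8r^2p|V|\), and sets \(C_S\subseteq V\) for
\(S\in\mathcal S\), such that the following hold.
\begin{enumerate}
\item[(a)] Every independent set of \(\mathcal H\) is contained in some
\(C_S\).
\item[(b)] For each \(S\in\mathcal S\) there is a family \(\mathcal G\) of
subsets of \(C_S\), each of size at least \(2\), such that
\(\sum_{E\in\mathcal G}p^{|E|}\le p|C_S|\) and every edge of \(\mathcal H\)
inside \(C_S\) contains a member of \(\mathcal G\).
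\end{enumerate}
\end{theorem}

\begin{definition}\label{def:container}
A graph \(C\) is a \emph{\((\kappa,K)\)-container} if
\(\Delta(C)\le\kappa d\) and some pairs of distinct edges of \(C\) can be
declared to be \emph{in conflict} so that
\begin{enumerate}
\item[(C1)] each edge is in conflict with at most \(K\) others, and
\item[(C2)] each copy of \(K_{s,t}\) in \(C\) has two edges in conflict.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:reduction}
For every \(\eta>0\) there are \(\kappa\) and \(K\) such that, for large
\(n\),
\[
  F_{s,t}(n)\le2^{4\eta nd}\max\bigl\{|\cI(C)|:
  C\text{ is a }(\kappa,K)\text{-container}\bigr\}.
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:ms}, \(F_{s,t}(n)\le2^{\eta nd}|\cI(G)|\) for some
graph \(G\) with at most \(knd\) edges. We reduce its maximum degree as
in~\cite[Lemma~3.3]{yang}. The set \(W\) of vertices of degree more than
\(\kappa d\) has size at most \(2kn/\kappa\). By~\eqref{eq:nikiforov} with
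\(r=2\), the number of edges of any \(I\in\cI(G)\) that meet \(W\) is at
most
\[
  z(n,|W|;s,t)\le(t-1)^{1/s}(2k/\kappa)^{1-1/s}nd+(s-1)n.
\]
If \(\kappa\) is large, then by~\eqref{eq:binomial} there are at most
\(2^{\eta nd}\) possibilities for these edges. So
\(|\cI(G)|\le2^{\eta nd}|\cI(G')|\), where \(G'\) consists of the edges of
\(G\) that avoid \(W\).

Apply Theorem~\ref{thm:cs} with \(r=st\) to the hypergraph on \(E(G')\)
formed by the copies of \(K_{s,t}\). By~\eqref{eq:binomial}, we can fix
\(p\) so small that \(|\mathcal S|\le2^{\eta nd}\). Then
\(|\cI(G')|\le2^{\eta nd}|\cI(C_S)|\) for some \(S\). Let \(\mathcal G\) be
the family in~(b). We may discard its members of size greater than \(r\),
after which \(|\mathcal G|\le p^{1-r}knd\). Choose two elements from each
member of \(\mathcal G\) and declare them to be in conflict. Then (C2)
holds in \(C_S\) and in all its subgraphs.

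Finally, let \(K=2p^{1-r}k/\eta\). At most \(\eta nd\) edges of \(C_S\) lie
in more than \(K\) conflicts. Deleting them leaves a
\((\kappa,K)\)-container \(C\) with \(|\cI(C_S)|\le2^{\eta nd}|\cI(C)|\).
\end{proof}

Here is the main estimate of the section.

\begin{proposition}\label{prop:container}
Let \(\kappa\) and \(K\) be fixed. Uniformly over all
\((\kappa,K)\)-containers \(C\),
\[
  \log|\cI(C)|\le\bigl(\tfrac12\lambda^{1/s}+o(1)\bigr)nd.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:kst} assuming
Proposition~\ref{prop:container}]
The first inequality follows by counting the subgraphs of an extremal
graph. For each \(\eta>0\), Lemma~\ref{lem:reduction} and the proposition
give \(\log F_{s,t}(n)\le(\frac12\lambda^{1/s}+4\eta+o(1))nd\), which
implies the second.
\end{proof}

\subsection{Clean neighbours and partners}\label{sec:clean}

From now on, fix a \((\kappa,K)\)-container \(C\) and its conflicts. The
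symbols \(N(y)\) and \(\deg(y)\) refer to \(C\). All error terms may depend
on \(s,t,\kappa,K\), but on nothing else.

Let \(U=(x_1,\dots,x_j)\in[n]^j\) with \(1\le j\le s\). A vertex \(y\) is a
\emph{clean neighbour} of \(U\) if \(x_1y,\dots,x_jy\) are distinct edges
of \(C\), no two of which are in conflict. Let \(N^*(U)\) be the set of
clean neighbours of \(U\). It contains no entry of \(U\), and it is empty
if \(U\) has a repeated entry. By (C1), clean neighbours have the following
extension property.
\begin{enumerate}
\item[(E)] If \(y\in N^*(U)\) and \(j<s\), then \(y\in N^*(U,x)\) for all
but at most \(s(K+1)\) vertices \(x\in N(y)\).
\end{enumerate}

Distinct vertices \(y\) and \(y'\) are \emph{partners} if
\(|N(y)\cap N(y')|\ge d/\log n\). Let \(D\) be the graph whose edges are
the pairs of partners. We call \(U\in[n]^s\) \emph{bad} if \(N^*(U)\)
contains \(t\) vertices no two of which are partners. Put
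\(T=(t-1)(sK+1)\).

\begin{lemma}\label{lem:clean}
The container \(C\) has the following properties.
\begin{enumerate}
\item[(a)] \(|N^*(U)|\le T\) for every \(U\in[n]^s\).
\item[(b)] \(\Delta(D)=O((\log n)^s)\).
\item[(c)] The number of bad tuples is \(o(n^s)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(U=(x_1,\dots,x_s)\). Say that distinct \(y,y'\in N^*(U)\)
\emph{clash} if some edge \(x_iy\) is in conflict with some edge
\(x_jy'\). By (C1), each \(y\) clashes with at most \(sK\) vertices. Any
\(t\) clean neighbours of \(U\) form a copy of \(K_{s,t}\) with \(U\), so
by (C2) two of them clash. A graph with maximum degree at most \(sK\) and
no independent set of size \(t\) has at most \(T\) vertices. This
proves~(a).

For (b), fix \(y\) and count the pairs \((U,y')\) with \(U\in N(y)^s\) and
\(y'\in N^*(U)\). By~(a) there are at most \(T(\kappa d)^s\) of them.
By~(E), each partner \(y'\) of \(y\) occurs in at least
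\((d/\log n-s(K+1))^s\) pairs.

If \(U\) is bad, then two vertices \(y,y'\in N^*(U)\) clash and are not
partners. By (C1), there are \(O(nd)\) choices for the indices \(i,j\) and
the vertices \(x_i,y,x_j,y'\) of the conflict. At most \(s-1\) entries of
\(U\) remain, and each of them lies in \(N(y)\cap N(y')\). The number of
bad tuples is therefore \(O(nd\,(d/\log n)^{s-1})=o(n^s)\).
\end{proof}

\subsection{Small parts}\label{sec:parts}

Let \(L=\lceil\sqrt{\log n}\,\rceil\). We partition the neighbourhoods as
in~\cite{yangc4,yang}. Given a vertex \(x\), remove from \(N(x)\), for as
long as possible, sets of \(L\) vertices that are connected in \(D\). These
sets are the \emph{large parts} at \(x\). The components of the subgraph
of \(D\) induced by the rest of \(N(x)\) are the \emph{small parts} at
\(x\), and we write \(\mathcal P_x\) for their family. Every part is
connected in \(D\) and has at most \(L\) vertices. Vertices in different
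members of \(\mathcal P_x\) are not partners. Define
\[
  \Phi=\sum_{x\in[n]}\ \sum_{P\in\mathcal P_x}|P|^{1-1/s}.
\]

\begin{lemma}\label{lem:parts}
We have \(\log|\cI(C)|\le\frac12\Phi+o(nd)\).
\end{lemma}

\begin{proof}
Let \(\mathcal T\) be the family of subgraphs of \(C\) in which each vertex
\(x\) has at most one neighbour in each part at \(x\). We first show that
every \(I\in\cI(C)\) can be turned into a member of \(\mathcal T\) by
deleting \(o(nd)\) edges.

Call two distinct vertices \emph{close} if their distance in \(D\) is less
than \(L\). Any two vertices of a part are close. By
Lemma~\ref{lem:clean}(b), the number of close pairs is at most
\(n(\Delta(D)+1)^L=n^{1+o(1)}\).

Let \(W\) be the set of vertices whose degree in \(I\) is at least
\(d/\log n\). Given distinct \(y\) and \(y'\), consider the pairs \((x,Z)\)
in which \(x\in W\) is adjacent in \(I\) to both \(y\) and \(y'\), and
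\(Z\) is an \((s-2)\)-subset of \(N_I(x)\setminus\{y,y'\}\). Since \(I\) is
\(K_{s,t}\)-free, each \(Z\) occurs in at most \(t-1\) pairs. Hence the
number of such vertices \(x\) is at most
\[
  (t-1)\binom n{s-2}\bigg/\binom{\lceil d/\log n\rceil-2}{s-2}
  =O\bigl((q\log n)^{s-2}\bigr).
\]
So \(I\) contains at most \(n^{1+o(1)}q^{s-2}=o(nd)\) paths \(yxy'\) with
\(x\in W\) and \(y,y'\) close. Delete one edge from each of these paths,
and delete the at most \(nd/\log n\) edges that meet \([n]\setminus W\).
The remaining graph belongs to \(\mathcal T\). As \(e(C)=O(nd)\), the
estimate~\eqref{eq:binomial} yields
\(|\cI(C)|\le2^{o(nd)}|\mathcal T|\).

Shearer's inequality~\cite{shearer} states that if each element of a finite
set lies in at least two of the sets \(E_1,\dots,E_n\), then every family
\(\mathcal T\) of its subsets satisfies
\(|\mathcal T|^2\le\prod_x|\{I\cap E_x:I\in\mathcal T\}|\). Taking for
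\(E_x\) the set of edges of \(C\) at \(x\), we obtain
\[
  2\log|\mathcal T|\le\sum_{x\in[n]}\ \sum_{P\text{ a part at }x}
  \log(1+|P|).
\]
There are \(O(nd/L)\) large parts in all, and they contribute
\(O(nd\log(1+L)/L)=o(nd)\). For the small parts we use, as
in~\cite{yang}, that \(\log(1+a)\le a^{2/3}\le a^{1-1/s}\) for all positive
integers \(a\). Indeed, equality holds at \(a=1\); we have
\(\log3<1.585<2^{2/3}\); and \(a^{-2/3}\log(1+a)\) decreases for
\(a\ge2\). Thus the small parts contribute at most \(\Phi\).
\end{proof}

\subsection{A weighted Delsarte bound}\label{sec:weights}

The next lemma is where the constant \(\lambda\) enters.

\begin{lemma}\label{lem:weighted}
For each \(x\in[n]\), let \(Y_x\) be a subset of \(N(x)\) that contains no
two partners. Then
\[
  \sum_{x\in[n]}\ \sum_{y\in Y_x}\deg(y)^{s-1}\le(\lambda+o(1))n^s.
\]
\end{lemma}

\begin{proof}
The vertices \(y\) of degree less than \(d/\log n\) contribute at most
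\(n(d/\log n)^s=o(n^s)\), so we may remove them from all the sets \(Y_x\).
For a tuple \(U\) with first entry \(x_1\), put
\(Y(U)=Y_{x_1}\cap N^*(U)\). Applying (E) \(s-1\) times, we see that
\begin{equation}\label{eq:tuples}
  \sum_{U\in[n]^s}|Y(U)|\ge
  (1-o(1))\sum_{x\in[n]}\ \sum_{y\in Y_x}\deg(y)^{s-1}.
\end{equation}

Fix \(A\in[n]^{s-2}\), and let \(B_u=Y(A,u)\) for \(u\in[n]\). Choose \(u\)
and \(v\) independently and uniformly from \([n]\), and let
\(X_A=|B_u\cap B_v|\). Since \(Y(A,u,v)\subseteq B_u\cap B_v\), the
left-hand side of~\eqref{eq:tuples} is at most \(n^2\sum_A\E X_A\). It
therefore suffices to prove that the average of \(\E X_A\) over \(A\) is
at most \(\lambda+o(1)\). We check the hypotheses of
Lemma~\ref{lem:intersection}; the estimates below are uniform in \(A\).

Every vertex \(y\) satisfies \(\Prob(y\in B_u)\le\kappa d/n=o(1)\). Next,
for each fixed \(u\), property (E) and Lemma~\ref{lem:clean}(a) give
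\[
  |B_u|\Bigl(\frac d{\log n}-s(K+1)\Bigr)\le\sum_{v\in[n]}|Y(A,u,v)|\le Tn,
\]
so that \(|B_u|=O(q\log n)\).

Write \(X_A=|Y(A,u,v)|+R\). Here \(R\) counts the vertices
\(y\in B_u\cap B_v\) for which the edges \(uy\) and \(vy\) coincide or are
in conflict. For fixed \(u\), we have \(R\le|B_u|\) for every \(v\), and by
(C1) the sum of \(R\) over all \(v\) is at most \((K+1)|B_u|\). Hence
\[
  \E R^{s-1}\le\frac{K+1}n\max_u|B_u|^{s-1}
  =O\Bigl(\frac{(q\log n)^{s-1}}{q^s}\Bigr)=o(1).
\]
As \(R\) is a nonnegative integer, also \(\Prob(R>0)\le\E R=o(1)\). By
Lemma~\ref{lem:clean}(a) we have \(X_A\le T+R\), and in particular
\begin{equation}\label{eq:crude}
  \E X_A\le T+o(1).
\end{equation}

Let \(\beta_A\) be the probability that \((A,u,v)\) is bad. The set
\(Y(A,u,v)\) contains no two partners, so if \(X_A\ge t\), then either
\(R>0\) or \((A,u,v)\) is bad. Consequently,
\[
  \E\bigl[X_A^{s-1}\one_{X_A\ge t}\bigr]
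  \le2^{s-1}\Bigl(T^{s-1}\bigl(\beta_A+\Prob(R>0)\bigr)+\E R^{s-1}\Bigr)
  =O(\beta_A)+o(1).
\]
By Lemma~\ref{lem:clean}(c), the average of \(\beta_A\) is \(o(1)\). So for
any fixed \(\varepsilon>0\), Markov's inequality and
Lemma~\ref{lem:intersection} show that \(\E X_A\le\lambda+\varepsilon\) for
all but \(o(n^{s-2})\) tuples \(A\). For the remaining tuples we
use~\eqref{eq:crude}. The average of \(\E X_A\) is thus at most
\(\lambda+\varepsilon+o(1)\), and \(\varepsilon\) is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:container}]
Form \(Y_x\) by taking a vertex of largest degree from each small part at
\(x\). No two vertices of \(Y_x\) are partners. In the sums below,
\((x,P,y)\) runs over all triples with \(P\in\mathcal P_x\) and \(y\in P\).
By Lemma~\ref{lem:weighted},
\[
  \sum_{(x,P,y)}\frac{\deg(y)^{s-1}}{|P|}
  \le\sum_{x\in[n]}\ \sum_{y\in Y_x}\deg(y)^{s-1}\le(\lambda+o(1))n^s.
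\]
Each vertex \(y\) occurs in at most \(\deg(y)\) triples, so H\"older's
inequality gives
\[
  \Phi=\sum_{(x,P,y)}|P|^{-1/s}
  \le\Bigl(\sum_{(x,P,y)}\frac{\deg(y)^{s-1}}{|P|}\Bigr)^{1/s}
     \Bigl(\sum_{(x,P,y)}\frac1{\deg(y)}\Bigr)^{1-1/s}
  \le\bigl(\lambda^{1/s}+o(1)\bigr)n\cdot n^{1-1/s}.
\]
The proposition now follows from Lemma~\ref{lem:parts}.
\end{proof}

\section{The Zarankiewicz problem}\label{sec:zar}

The proof is that of Lemma~\ref{lem:weighted} without the conflicts.

\begin{proof}[Proof of Theorem~\ref{thm:zar}]
Let \(q=n^{1/s}\), so that \(m/q^{r-1}\to\infty\), and in particular
\(m/q\to\infty\). Consider a bipartite graph as in the definition of
\(z(m,n;s,t)\), and fix \(\kappa>1\).

We first delete all columns whose degree lies outside
\([m/(\kappa q),\,\kappa m/q]\). Those of small degree have at most
\(mq^{s-1}/\kappa\) edges in total. Since
\(\sum_y(\deg(y))_s\le(t-1)m^s\), the columns of large degree satisfy
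\(\sum\deg(y)^s\le tm^s\) for large \(n\), and so they have at most
\(t\kappa^{1-s}mq^{s-1}\) edges. We thus lose at most
\((t+1)mq^{s-1}/\kappa\) edges. Implied constants below may depend on
\(\kappa\).

Fix a set \(A\) of \(s-2\) rows. For a row \(u\notin A\), let \(B_u\) be
the set of common neighbours of \(A\cup\{u\}\). Then
\(|B_u\cap B_v|\le t-1\) whenever \(u\ne v\). Summing over \(v\) gives
\(|B_u|(m/(\kappa q)-s)\le(t-1)m\), and hence \(|B_u|=O(q)\).

Choose \(u\) and \(v\) independently and uniformly among the rows outside
\(A\), and let \(X=|B_u\cap B_v|\). Each column lies in \(B_u\) with
probability \(O(1/q)\). Since \(X\ge t\) only if \(u=v\),
\[
  \E\bigl[X^{r-1}\one_{X\ge t}\bigr]=O(q^{r-1}/m)=o(1).
\]
Lemma~\ref{lem:intersection}, applied with \(r\) in place of \(s\), gives
\(\E X\le\lambda_{r,t}+o(1)\) uniformly in \(A\). Summing over all ordered
choices of \(A\), we obtain
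\[
  \sum_y(\deg(y))_s\le(\lambda_{r,t}+o(1))m^s.
\]
The remaining columns have degree at least \(m/(\kappa q)\), which tends to
infinity, so the same bound holds for \(\sum_y\deg(y)^s\). By H\"older's
inequality, at most \((\lambda_{r,t}^{1/s}+o(1))mn^{1-1/s}\) edges remain.
As \(mq^{s-1}=mn^{1-1/s}\) and \(\kappa\) can be arbitrarily large, the
theorem follows.
\end{proof}

\section{Further questions}\label{sec:further}

The most desirable result would be that
\(\log F_{s,t}(n)=(1+o(1))\ex(n,K_{s,t})\) for all \(s\) and \(t\). We
neither prove nor disprove this. Yang~\cite{yang} established it for
\(K_{2,t}\) and \(K_{3,3}\), and more generally whenever~\eqref{eq:furedi}
is an equality. Corollary~\ref{cor:notsharp} shows that this criterion
never applies if \(s\ge4\) and \(t\ge s+2\). Theorem~\ref{thm:kst} would
settle the question for any pair with
\(\ex(n,K_{s,t})=(\frac12\lambda_{s,t}^{1/s}+o(1))n^{2-1/s}\), but we know
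of no such pair with \(s\ge4\), and we do not claim that our constant is
optimal.

Apart from the two known cases, F\"uredi's constant can now be sharp only
for \(K_{3,t}\) with \(t\ge4\), and for \(K_{s,s}\) and \(K_{s,s+1}\) with
\(s\ge4\). By Theorem~\ref{thm:constant}(b), the inequalities used here
cannot improve it in these cases. Finally, the only property of
\(\lambda_{s,t}\) used in Sections~\ref{sec:kst} and~\ref{sec:zar} is
Lemma~\ref{lem:intersection}. Any better constant in that lemma would
therefore pass at once to both the extremal and the counting problem.

\section*{AI disclosure}

The results and the text of this paper were produced by an AI system. They
have not been independently refereed.

\end{document}
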